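\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Span}{\mathsf{Span}}
\newcommand{\Cospan}{\mathsf{Cospan}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\PO}{\mathsf{P}}
\newcommand{\sto}{\rightsquigarrow}
\newcommand{\cv}{^{\circ}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\Tb}{\overline{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fn}{\mathfrak{n}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
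\newtheorem{ass}{Assumption}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\title{Spans and Cospans Amalgamate to Relations,\\ up to Rees Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many diagrammatic calculi are obtained by merging the equations of spans with those of cospans. Fong and Zanasi identified the resulting pushout as a category of relations, given a stable factorisation system and an exactness condition comparing pushouts with pullbacks. We describe the pushout without either hypothesis. For any category with finite limits and pushouts, and cospans taken in any pushout-stable subcategory containing the split epis, it is a subdirect product of Rees quotients of categories of relations between sets. This gives a necessary and sufficient semantic condition for two diagrams to be equal. If all cospans are allowed, the relations can always be taken to be affine, whatever category one starts from. Examples show that neither the Rees quotients nor the condition on split epis can be omitted.
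\end{abstract}

\section{Introduction}

A linear system can be specified by a parametrisation or by a set of constraints, that is, by a span or by a cospan of matrices. Bonchi, Soboci\'nski and Zanasi \cite{BSZ} showed that the equations of the two formats together axiomatise linear relations. Zanasi \cite{Z} treated equivalence relations and partial equivalence relations in a similar way. Up to duality, the category so presented is in each case a pushout
\begin{equation}\tag{$\star$}\label{eq:po}
\begin{aligned}
\xymatrix@C=40pt@R=18pt{
\A+_{|\A|}\A^{op} \ar[r]\ar[d] & \Cospan(\A)\ar[d]\\
\Span(\C)\ar[r] & \PO(\C,\A)
}
\end{aligned}
\end{equation}
for some subcategory $\A$ of a category $\C$.

Fong and Zanasi \cite{FZ1,FZ2} found a common explanation. Suppose that $\C$ has a stable factorisation system $(\E,\mathcal M)$, that $\E$ consists of epis, and that $\A\supseteq\E$ is stable under pushout. Suppose also that every span in $\A$ maps to the pullback of its pushout by an arrow of $\E$. Their theorem says that $\PO(\C,\A)$ is then the category of relations in $\C$. Its dual concerns corelations.

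The last hypothesis is restrictive, and when it fails the outcomes look unrelated. With $\A=\C$, finite sets give a trivial category, whereas matrices over a principal ideal domain give linear relations over its field of fractions \cite{BSZ,FZ1}. This paper determines the pushout without the factorisation system and without the exactness hypothesis. We prove that
\begin{itemize}
\item $\PO(\C,\A)$ is a subdirect product of categories of relations between sets, each with one ideal collapsed (Theorem~\ref{thm:main});
\item equality in $\PO(\C,\A)$ has an exact description in terms of set-valued functors on $\C$ (Theorem~\ref{thm:word});
\item for $\A=\C$, affine relations suffice in both statements. In particular, every equation between zigzags that is valid for abelian groups holds in $\PO(\C,\C)$ (Corollary~\ref{cor:ab}).
\end{itemize}
We ask that $\A$ contain the split epis, which is no condition when $\A=\C$ and which cannot be dropped in general. We also assume a terminal object; Proposition~\ref{prop:slice} reduces the general case to this one.

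The closest earlier result is that of \cite{FZ1,FZ2}. Quotients of $\Span(\C)$ by a pullback-stable class of arrows are studied by Hosseini, Shir Ali Nasab, Tholen and Yeganeh \cite{HSTY}; we shall see that these do not suffice to describe \eqref{eq:po}. Dagger categories of relations built from independent squares are characterised in \cite{DHLPS,DKR}. It is also known that exactness properties of a category can force an affine structure on its objects \cite{J,DMM}. Here $\C$ need have no such property, and the affine structure appears only in the pushout.

\paragraph*{Synopsis}
Section~\ref{sec:models} presents the pushout as a quotient of spans and introduces the relational models. Section~\ref{sec:main} contains the theorems and their corollaries. Section~\ref{sec:ex} computes a family of pushouts and refutes several natural strengthenings of the theorems. Section~\ref{sec:end} concludes, and the main proofs are in the appendix.

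\paragraph*{Conventions}
Composition is in diagrammatic order: $fg$ means first $f$, then $g$. Application to an element is written $f(x)$. The category $\C$ is small, after enlarging the universe if necessary. We work with relations, since these allow arguments with elements, and obtain the statements on corelations by duality.

\section{Spans and their models}\label{sec:models}

Let $\C$ have pullbacks and pushouts. The arrows $X\sto Y$ of $\Span(\C)$ are isomorphism classes of spans, composed by pullback. We identify an arrow $f$ with the span $(1,f)$ and write $U\cv$ for the reverse of a span $U$. Thus the span $X\xleftarrow{f}S\xrightarrow{g}Y$ is $T=f\cv g$. If $X\xrightarrow{p}Q\xleftarrow{q}Y$ is its pushout, we put
\[
\Tb=pq\cv ,
\]
which is the pullback of that pushout. We call $S$ the \textbf{apex} and $Q$ the \textbf{vertex} of $T$.

Let $\A$ be a pushout-stable subcategory containing all isomorphisms. An \textbf{$\A$-span} is a span with both legs in $\A$. As in \cite{FZ1}, $\Cospan(\A)$ consists of the cospans with legs in $\A$, composed by pushout in $\C$, and $\A+_{|\A|}\A^{op}$ is the category of zigzags in $\A$.

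\begin{prop}\label{prop:quot}
$\PO(\C,\A)$ is the quotient of $\Span(\C)$ by the least congruence $\equiv$ such that $T\equiv\Tb$ for all $\A$-spans $T$.
\end{prop}
\begin{proof}
The equations $f\cv g=pq\cv$, for pushouts of $\A$-spans, reduce each zigzag to its composite cospan. They also identify isomorphic cospans, since $(i,i)$ is a pushout of $(1,1)$ for invertible $i$. So the top functor of \eqref{eq:po} is the quotient by these equations, and its pushout is the quotient by their images.
\end{proof}

Thus $U\equiv U'$ exactly when $U$ and $U'$ are joined by a finite chain of \textbf{moves} $aTb\leftrightarrow a\Tb b$, where $T$ is an $\A$-span and $a,b$ are any spans. The congruence respects reversal. If $e\in\A$ is epi, then $e\cv e\equiv1$, since the pushout of $(e,e)$ is $(1,1)$.

A commutative square of sets is a \emph{weak pullback} if its comparison map to the pullback is surjective. An \emph{affine space} is a set with a ternary operation $m$ that commutes with itself and satisfies the Mal'tsev laws $m(x,y,y)=x=m(y,y,x)$. Equivalently, it is empty or is an abelian group with the operation $x-y+z$.

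\begin{defn}
A \textbf{model} is a functor $F\colon\C\to\Set$ that sends pullbacks to weak pullbacks. It is \textbf{affine} if it factors through affine spaces. For a span $U=f\cv g$ with apex $S$, put
\[
F(U)=\{(Ff(s),Fg(s))\mid s\in F(S)\}.
\]
This assignment preserves identities, composition and reversal. We write $\Rel_F(\C)$ for the quotient of $\Span(\C)$ that identifies parallel spans $U,U'$ when $F(U)=F(U')$.
\end{defn}

So $\Rel_F(\C)$ is a category of ordinary relations between the sets $F(X)$. A model sends the pushout square of $T$ to a weak pullback exactly when $F(T)=F(\Tb)$.

\begin{defn}
An \textbf{ideal} of a category $\mathcal X$ is a class $I$ of arrows closed under composition with arbitrary arrows on both sides. The \textbf{Rees quotient} $\mathcal X/I$ identifies any two parallel arrows of $I$, and nothing else.
\end{defn}

This notion comes from semigroup theory; see \cite{ER} for its use in categories.

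The usual categories of relations fit into this picture. Call a class $\W$ of arrows \textbf{stable} if it contains the isomorphisms and is closed under composition and pullback. Let $\sim_\W$ be the congruence on $\Span(\C)$ generated by $w\cv w\sim_\W1$ for $w\in\W$ \cite{HSTY}. When $\C$ has finite limits, call a functor $\C\to\Set$ \textbf{lex} if it preserves them, and a \textbf{$\W$-point} if it is lex and sends $\W$ to surjections. The following is a form of the completeness theorem for regular logic.

\begin{prop}\label{prop:points}
Let $\C$ have finite limits and let $\W$ be a stable class containing the split epis. There is a set of $\W$-points such that $U\sim_\W U'$ if and only if $M(U)=M(U')$ for every $M$ in the set. Hence $\Span(\C)/{\sim_\W}=\Rel_F(\C)$, where $F$ is the coproduct of these points.
\end{prop}
\begin{proof}
The single arrows of $\W$ are the covers of a pretopology. The sheafified Yoneda functor preserves finite limits, and it sends $h$ to an epi exactly when $th\in\W$ for some $t$ \cite[III.7]{MM}. Deligne's theorem states that the topos of sheaves on a finitely complete site with finite covers has enough points \cite[IX.11]{MM}. So for each $h$ admitting no such $t$ we can choose a $\W$-point $M$ with $M(h)$ not surjective.

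Suppose that $M(h)$ is surjective for all the chosen $M$. Take $w=th\in\W$ and form the pullback $w'h=h'w$. Then $w'\in\W$, and $h'$ is a split epi, so $w'h\in\W$. Hence $h\cv h\sim_\W(w'h)\cv(w'h)\sim_\W1$.

If $U,U'\colon X\sto Y$ have apexes $S,S'$ and agree in all the chosen points, this applies to both projections of $S\times_{X\times Y}S'$. So $U$ and $U'$ are both equivalent to the span with that apex. The converse is immediate.
\end{proof}

\section{Main theorem: the structure of the pushout}\label{sec:main}

\begin{ass}\label{ass}
The category $\C$ has finite limits and pushouts. The subcategory $\A$ is stable under pushout and contains the split epis.
\end{ass}

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass}, there are models $F_R$ and ideals $I_R$ of $\Rel_{F_R}(\C)$, indexed by the spans $R$ of $\C$, such that the quotient functors out of $\Span(\C)$ induce a faithful functor
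\[
\PO(\C,\A)\longrightarrow\prod_R\ \Rel_{F_R}(\C)/I_R .
\]
Each component is full and is the identity on objects. If $\A=\C$, every $F_R$ can be chosen affine.
\end{thm}

We can also say which models are relevant to a given span, without referring to $\equiv$. For a set $L$ of $\A$-spans, an \textbf{$L$-model} is a model that sends the pushout of each member of $L$ to a weak pullback. Write $U=_LU'$ if $F(U)=F(U')$ for all $L$-models $F$. For a span $R$, define $L_0(R)=\varnothing$ and
\[
L_{n+1}(R)=\{\,\A\text{-spans }T\mid R=_{L_n(R)}aTb\ \text{ or }\ R=_{L_n(R)}a\Tb b\ \text{ for some spans }a,b\,\}.
\]
By induction these sets increase with $n$. Let $L(R)$ be their union.

\begin{thm}\label{thm:word}
Under Assumption~\ref{ass}, parallel spans $R$ and $R'$ are equal in $\PO(\C,\A)$ if and only if
\[
R=_{L(R)}R'\qquad\text{and}\qquad R=_{L(R')}R'.
\]
If $\A=\C$, this remains true when only affine models are used in the definition of $=_L$.
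\end{thm}

Both theorems are proved in Appendix~\ref{app}. The idea is as follows. A derivation starting at $R$ can use the equation $T\equiv\Tb$ only if $R$ factors through $T$ modulo $\equiv$. The spans through which $R$ does not factor are therefore irrelevant, and they form $I_R$. The difficulty is that an argument with elements may use the remaining equations in the presence of other variables, whereas $\equiv$ need not respect products. Stability of $\A$ under pushout turns out to supply extra variables, ranging over any object that receives an arrow from the vertex of $T$. We build $F_R$ so that it sees only subsets defined with such variables.

\begin{rmk}
Under the hypotheses of \cite{FZ1}, the congruence $\equiv$ is $\sim_\E$. If $\C$ has finite limits and $\E$ contains the split epis, Proposition~\ref{prop:points} shows that this is a case of Theorem~\ref{thm:main} in which one factor suffices, its ideal is empty, and its model preserves pullbacks. The theorem of \cite{FZ1} also allows subcategories $\A$ that omit some split epis. Those are not covered here, and Section~\ref{ex:split} shows why.
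\end{rmk}

Applying the theorems to $\C^{op}$ gives the version for corelations.

\begin{cor}[Dual case]
Let $\C$ have finite colimits and pullbacks, and let $\A$ be a pullback-stable subcategory containing the split monos. Then Theorems~\ref{thm:main} and~\ref{thm:word}, with spans and cospans exchanged, describe the pushout of $\Cospan(\C)\leftarrow\A+_{|\A|}\A^{op}\to\Span(\A)$. The models are the contravariant functors sending pushouts to weak pullbacks.
\end{cor}

A functor $G\colon\D\to\Ab$ turns a zigzag $u$ in $\D$ into an additive relation $G(u)$. Likewise $H\colon\D\to\C$ turns it into a span $H(u)$.

\begin{cor}[Transfer from abelian groups]\label{cor:ab}
Let $u,v$ be parallel zigzags in a small category $\D$, with $G(u)=G(v)$ for every $G\colon\D\to\Ab$. Then $H(u)=H(v)$ in $\PO(\C,\C)$, for every $\C$ with finite limits and pushouts and every $H\colon\D\to\C$.
\end{cor}
\begin{proof}
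For an affine space $X$, let $\widehat X$ be the abelian group generated by $X$ subject to $m(x,y,z)=x-y+z$. Then $X$ is naturally the fibre over $1$ of the degree map $\widehat X\to\mathbb Z$. The induced homomorphisms preserve degree, so the relation defined by a zigzag of affine spaces is the degree one part of the relation defined by the corresponding zigzag of groups. Hence every affine model identifies $H(u)$ and $H(v)$, and Theorem~\ref{thm:main} applies.
\end{proof}

No further equations hold for all $\C$, since $\PO(\Ab,\Ab)$ is the category of additive relations \cite{FZ1}.

The next result extends the description of equality to categories without a terminal object.

\begin{prop}\label{prop:slice}
Let $\C$ have pullbacks and pushouts, and let $\A$ be as in Assumption~\ref{ass}. Spans $R,R'\colon X\sto Y$ are equal in $\PO(\C,\A)$ if and only if some cospan $X\to Z\leftarrow Y$ commutes with both and makes them equal in $\PO(\C/Z,\A/Z)$. Here $\A/Z$ consists of the arrows over $Z$ that lie in $\A$, and the pair $(\C/Z,\A/Z)$ satisfies Assumption~\ref{ass}.
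\end{prop}
\begin{proof}
Pullbacks and pushouts in $\C/Z$ are computed in $\C$. This gives the last claim and the ``if'' direction. A single move $aTb\leftrightarrow apq\cv b$ takes place over the colimit of the zigzag $apq\cv b$. It remains to see that equality in some slice is transitive. Let $R,R'$ be equal over $Z_1$ and let $R',R''$ be equal over $Z_2$. The vertex $Q'$ of $R'$ maps to $Z_1$ and to $Z_2$. The two cospans agree in $Z_1+_{Q'}Z_2$, and both equalities hold over that object.
\end{proof}

\paragraph*{The case of props.}
Suppose that $\C$ is a prop, $\A$ is a sub-prop, and $\oplus$ preserves pullbacks and the pushouts of $\A$-spans. Then $\overline{T\oplus1}=\Tb\oplus1$, so $\equiv$ respects $\oplus$ and \eqref{eq:po} is also a pushout of props. Under Assumption~\ref{ass}, Theorem~\ref{thm:word} therefore describes equality of string diagrams in the merged calculus. We do not claim that the factors in Theorem~\ref{thm:main} are monoidal.

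\section{Examples}\label{sec:ex}

\subsection{From Closure Operators to Stratified Linear Relations}

The first example shows that Rees quotients are needed, and that there is no uniform bound on the number of steps defining $L(R)$.

Let $K$ be a finite set with a closure operator $\mathrm{cl}$ for which $\varnothing$ and all singletons are closed. An object $(B,V)$ of $\C$ is a closed set $B$ together with finite-dimensional vector spaces $(V_i)_{i\in K}$ over a fixed field, where $V_i=0$ for $i\in B$. Arrows $(B,V)\to(B',V')$ exist only when $B\subseteq B'$, and are then the families of linear maps. The terminal object is $(K,0)$. Pullbacks are componentwise, with closed set $B\cap B'$. Pushouts have closed set $\mathrm{cl}(B\cup B')$ and are componentwise outside it. Take $\A=\C$.

A span $R$ determines linear relations $R_i$. Call $R_i$ \emph{degenerate} if it factors through the zero space, and let $D(R)$ be the closure of the set of degenerate indices. We claim that
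\begin{equation}\label{eq:strata}
R\equiv R'\iff D(R)=D(R')\ \text{ and }\ R_i=R'_i\ \text{ for all }i\notin D(R).
\end{equation}
Degenerate relations form an ideal, so the right side defines a congruence. It relates $T$ and $\Tb$: if the feet have closed sets $B,B'$, then both spans are degenerate on $B\cup B'$, and they agree outside its closure.

Conversely, spans with the same components are equivalent, because componentwise surjections are epis. Let $B,B'$ be closed sets of degenerate indices of $R$. Then $R\equiv aTb$ for a span $T$ of the form $(B,V)\leftarrow(\varnothing,V)\to(B',V)$ with identity components. Replacing $T$ by $\Tb$ makes all indices in $\mathrm{cl}(B\cup B')$ degenerate and changes no other component. Starting from singletons, we can thus make all of $D(R)$ degenerate. Then $R\equiv ab$, with middle object of the form $(D(R),V)$. The equivalent span $\overline a\,\overline b$ has the full relation at each $i\in D(R)$, and $R_i$ elsewhere. This proves \eqref{eq:strata}.

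If $K$ has one element, the pushout is equivalent to the category of linear relations with all parallel degenerate ones identified. Consider a model $F$ that respects $\equiv$, and work with objects whose closed set is empty. The zero relation and the full relation $V\sto0$ have the same domain under $F$, so $F(0)\to F(V)$ is surjective. Hence $F$ identifies the identity of $V$ with the zero map. So Theorem~\ref{thm:main} fails without the ideals.

Now let $K=\mathbb F_2^d\setminus\{0\}$, with the subspaces minus $0$ as closed sets. Let $R$ be the identity of $(\varnothing,V)$, where $V_i=0$ exactly for the standard basis vectors $i$. We show by induction that for $T\in L_n(R)$, the closed set of the vertex of $T$ contains only vectors of Hamming weight at most $2^n$. Assume this for $n$. If $i$ has larger weight, the $i$th component is an $L_n(R)$-model in which $R$ is nondegenerate. So for $T\in L_{n+1}(R)$, the closed sets of the feet have weights at most $2^n$, and that of the vertex has weights at most $2^{n+1}$. On the other hand $D(R)=K$, so $R$ is equivalent to a span factoring through $(K,0)$. The identity of $(K,0)$ therefore lies in $L(R)$, by Appendix~\ref{app:end}. It does not appear before step $\log_2d$.

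\subsection{From Translations to Orbits}

One might hope to use only pullback-preserving models in Theorem~\ref{thm:main}, such as those of Proposition~\ref{prop:points}. This is impossible even for $\A=\C$.

Let $\C$ be the quasivariety of affine spaces with a translation $x\mapsto x+v$ whose order is not exactly $2$. We write nonempty objects as $(X,v)$. The pushout of a span with nonempty apex is the pushout of affine spaces, divided by $v$ if $v$ has order $2$ there.

Let $F(X)$ be the set of orbits of the translation. Taking orbits preserves weak pullbacks, and a pushout of affine spaces with nonempty apex is a weak pullback. If the apex is empty, the two feet share no orbit in the pushout, since they can be sent to different points of $(\mathbb Z,0)$. So $F$ is a model that respects $\equiv$. It shows that the identity and the full relation on $A=(\mathbb Z/2,0)$ differ in $\PO(\C,\C)$.

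Put $X=(\mathbb Z,1)\times A$, with projection $\pi\colon X\to A$. Let $T\colon X\sto X$ relate $(n,a)$ to $(n',a)$ when $n'-n$ is even. Its vertex is $A$, so $\Tb=\pi\pi\cv$. The apex $\overline S$ of $\Tb$ consists of all triples $(n,n',a)$. The apex $S$ of $T$ is the fibre over $0$ of the surjection $\delta\colon\overline S\to A$ given by $n'-n$.

Suppose that $M$ preserves pullbacks and that $\Rel_M(\C)/I$ respects $\equiv$. If $1_A\in I$, all spans $A\sto A$ are identified. Otherwise $\pi\cv\pi\equiv1_A\equiv\delta\cv\delta$ shows that $M(\pi)$ and $M(\delta)$ are surjective. Then $M(\pi\cv\Tb\pi)=M(1_A)$, so $\Tb\notin I$ and $M(T)=M(\Tb)$. As $M$ preserves pullbacks, $M(S)\to M(\overline S)$ is surjective. Hence $M$ sends $0\colon1\to A$ to a surjection, and so sends $A\to1$ to a bijection. In both cases the identity of $A$ is identified with the full relation.

\subsection{From Marked Sets to Finite Perturbations}\label{ex:split}

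Finally, we drop the condition on split epis. Let $\C$ consist of countable sets with some elements marked, and maps preserving marks. Let $\A$ consist of the bijections that add finitely many marks; it is stable under pushout. Its arrows are both mono and epi, so $\equiv$ is generated by $w\cv w\equiv1$ for $w\in\A$.

Let $N$ be $\mathbb N$ with every element marked. Exchanging $aw\cv wb$ and $ab$ leaves the underlying span of sets unchanged. If that span is an identity, at most one element of its apex lies over each element of the middle object, so only finitely many marks change. Hence every span equivalent to $1_N$ has a cofinitely marked apex.

Let $w\colon N'\to N$ add a mark at $0$, and let $w'$ be its pullback along the constant map $N\to N$ at $0$. The domain of $w'$ has no marks. So $w\cv w\equiv1_N$, while $(w')\cv w'\not\equiv1_N$. But every $\Rel_F(\C)/I$ that respects $\equiv$ identifies the last two spans: either $1_N\in I$, or $F(w)$ is surjective and then so is $F(w')$. Thus the conclusion of Theorem~\ref{thm:main} fails.

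\section{Concluding remarks}\label{sec:end}

Under Assumption~\ref{ass}, the merged calculus of spans and cospans always has a complete relational semantics, provided each interpretation may discard an ideal of diagrams. When all cospans are used, this semantics is affine. In this sense linear algebra is the general case of the construction.

Theorem~\ref{thm:word} characterises equality but is not a decision procedure, and our models are built non-constructively. It would be useful to know for which finitely presented props the sets $L(R)$ can be computed.

\appendix
\section{Omitted Proofs}\label{app}

Assumption~\ref{ass} is in force throughout.

\subsection{Two consequences of the pushout equations}

A relation $\rho$ is \emph{difunctional} if $\rho\rho\cv\rho=\rho$. Call a lex functor $M$ \textbf{Mal'tsev} if $M(U)$ is difunctional for every span $U$. Let $\W_0$ be the class of arrows all of whose pullbacks $w$ satisfy $w\cv w\equiv1$. It is stable, it contains the split epis, and $\sim_{\W_0}$ is contained in $\equiv$. In particular, by Proposition~\ref{prop:points}, spans that agree under all lex functors are equivalent.

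\begin{lem}\label{lem:maltsev}
Every span $U$ satisfies $UU\cv U\equiv U$, and every $\W_0$-point is Mal'tsev. Hence spans that agree under all Mal'tsev functors are equivalent.
\end{lem}
\begin{proof}
The first step is the classical passage from permutability to difunctionality \cite{CKP}. Let $U=f\cv g\colon X\sto Y$. The legs of the span $ff\cv gg\cv$ have a common section. So it is an $\A$-span, its two pushout injections are the same arrow $p$, and it is equivalent to $pp\cv$. Reversing, we get $ff\cv gg\cv\equiv gg\cv ff\cv$. Therefore
\[
UU\cv U=f\cv(gg\cv ff\cv)g\equiv(f\cv ff\cv)(gg\cv g)\equiv f\cv g,
\]
where the last step holds under all lex functors.

Let $d$ be the pullback of $\langle f,g\rangle$ along the pairing of the legs of $UU\cv U$. For lex $M$, the relation $M(U)$ is difunctional exactly when $M(d)$ is surjective. So we must show that $d\in\W_0$. Let $w$ be the pullback of $d$ along an arrow from some $N$ to the apex of $UU\cv U$. Let $x\colon N\to X$ and $y\colon N\to Y$ be the composites with the legs, and put $U_N=1_N\times U$. Then
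\[
w\cv w\equiv\langle1,x\rangle U_N\langle1,y\rangle\cv\equiv\langle1,x\rangle U_NU_N\cv U_N\langle1,y\rangle\cv\equiv1_N ,
\]
since the outer steps hold under all lex functors. The last claim follows from Proposition~\ref{prop:points}.
\end{proof}

\begin{lem}\label{lem:param}
Let $T\colon X\sto Y$ be an $\A$-span with apex $S$ and vertex $Q$, and let $n\colon Q\to N$ be any arrow. There is a span $V\equiv1_N\times T$ such that $M(V)=M(1_N\times\Tb)$ for every Mal'tsev $M$ with $M(S)\ne\varnothing$.
\end{lem}
\begin{proof}
Write $T=f\cv g$, with pushout $(p,q)$. Push $f$ and $g$ out along $j=\langle fpn,1\rangle$:
\[
\xymatrix@C=40pt@R=18pt{
X\ar[d]_{j_X} & S\ar[l]_f\ar[r]^g\ar[d]^j & Y\ar[d]^{j_Y}\\
X_1 & N\times S\ar[l]^-{f_1}\ar[r]_-{g_1} & Y_1 .
}
\]
The bottom row is an $\A$-span $T_1$, with vertex $Q_1$, say. Let $\xi\colon X_1\to N\times X$ be induced by $1\times f$ and $\langle pn,1\rangle$. Let $\eta\colon Y_1\to N\times Y$ be induced by $1\times g$ and $\langle qn,1\rangle$. Then $\xi\cv T_1\eta=1_N\times T$, and we put $V=\xi\cv\,\overline{T_1}\,\eta$.

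The arrows $\xi(1\times p)$ and $\eta(1\times q)$ induce an arrow $Q_1\to N\times Q$. So $M(V)\subseteq M(1_N\times\Tb)$, and we may view $M(V)$ as a relation $\rho\subseteq M(N)\times M(\Tb)$. It is the value of a span $N\sto X\times Y$, so it is difunctional. It contains $M(N)\times M(T)$. The diagram induces an arrow $Q\to Q_1$, so $j_X\times j_Y$ maps $M(\Tb)$ into $M(\overline{T_1})$. Hence for each $t=(x,y)\in M(\Tb)$ we have $(\nu_t,t)\in\rho$, where $\nu_t=M(pn)(x)$.

Choose $t_0\in M(T)$. For any $\nu\in M(N)$ and $t\in M(\Tb)$, the pairs $(\nu,t_0)$, $(\nu_t,t_0)$ and $(\nu_t,t)$ lie in $\rho$. By difunctionality, so does $(\nu,t)$.
\end{proof}

To handle the condition $M(S)\neq\varnothing$, let $\sigma_S$ denote the span $Z\leftarrow Z\times S\to Z$ on any object $Z$. Its value under a lex $M$ is the identity if $M(S)\ne\varnothing$, and is empty otherwise. If $T$ is a span with apex $S$, then $\sigma_SaTb$ and $aTb$ agree under all lex functors. So
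\begin{equation}\label{eq:sigma}
U\equiv aTb\quad\Longrightarrow\quad\sigma_SU\equiv U.
\end{equation}

\subsection{Localising at a span}

Fix a span $R\colon X_0\sto Y_0$. Call a span $U$ \textbf{low} if $U\equiv aRb$ for some $a,b$, and \textbf{high} if $R\equiv aUb$ for some $a,b$. The low spans form an ideal, and so do the spans that are not high. By Lemma~\ref{lem:maltsev}, both properties are invariant under reversal. Every move in a chain starting at $R$ uses a high $\A$-span.

Let $\W_R$ be the class of arrows all of whose pullbacks $w$ satisfy $w\cv wU\equiv U$ for every composable low $U$. It contains $\W_0$ and is closed under pullback. It is closed under composition because $wU$ is low whenever $U$ is.

Apply Proposition~\ref{prop:points} to $\W_R$, and take the product of those of the resulting points $M$ for which $M(R)\neq\varnothing$. This product is again a $\W_R$-point. Regard it as a many-sorted structure, with a sort for each object and a function symbol for each arrow. Every structure has an $\omega$-saturated elementary extension \cite[Chapter 10]{H}; fix one and denote it by $\sem{-}$. \emph{Saturation} means that a family of subsets of a sort, first-order definable over one finite set of parameters, has nonempty intersection if it has the finite intersection property.

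Being a $\W_R$-point is a first-order property. So $\sem-$ is a $\W_R$-point, hence Mal'tsev, and $\sem R\ne\varnothing$. We write $h$ for $\sem h$. We write $\varphi U$ and $U\psi$ for the image and the preimage of subsets under $\sem U$.

\begin{lem}\label{lem:low}
If $U,U'$ are low and $\sem U=\sem{U'}\neq\varnothing$, then $U\equiv U'$.
\end{lem}
\begin{proof}
The two spans have the same nonempty value in the product, so they agree in each factor. Let $S$ be the apex of $R$. Then $\sigma_SU$ and $\sigma_SU'$ agree in all the points given by Proposition~\ref{prop:points}. By \eqref{eq:sigma}, we may therefore assume that $U\sim_{\W_R}U'$.

Write $V\approx V'$ if $aV\equiv aV'$ and $Vb\equiv V'b$ for all composable low $a,b$. This is a congruence that respects reversal. It relates $w\cv w$ to $1$ for $w\in\W_R$, so $U\approx U'$. Hence
\[
U\equiv(UU\cv)U\equiv(UU\cv)U'\equiv\bigl(U'(U')\cv\bigr)U'\equiv U'.\qedhere
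\]
\end{proof}

Let $T$ be a high $\A$-span with vertex $Q$. A subset of $\sem Z$ is \textbf{$T$-definable} if it is $\{\nu\}a$ for some span $a\colon N\sto Z$ and some $\nu\in\sem N$, where $N$ receives an arrow from $Q$. The whole of $\sem Z$ is $T$-definable, using $N=1$. The $T$-definable sets are closed under binary intersection, using $N\times N'$, and under images and preimages along spans.

\begin{lem}\label{lem:key}
Let $T\colon X\sto Y$ be a high $\A$-span. Then $T\psi=\Tb\psi$ and $\varphi T=\varphi\Tb$ for all $T$-definable $\psi\subseteq\sem Y$ and $\varphi\subseteq\sem X$.
\end{lem}
\begin{proof}
By symmetry it suffices to treat $\psi=\{\nu\}a$, with $a\colon N\sto Y$. Let $\hat a\colon N\times Y\sto1$ be the span whose left leg is the pairing of the legs of $a$. Put
\[
\alpha=(1_N\times T)\hat a,\qquad\beta=(1_N\times\Tb)\hat a .
\]
It is enough to prove $\sem\beta\subseteq\sem\alpha$. This follows if the pullback of the left leg of $\alpha$ along the left leg of $\beta$ lies in $\W_R$. So let $k\colon Z\to N\times X$ factor through the left leg of $\beta$, and let $w$ be the pullback along $k$ of the left leg of $\alpha$. Let $U$ be a low span out of $Z$. We must show that $w\cv wU\equiv U$.

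Let $S$ and $Q$ be the apex and vertex of $T$. Since $U$ is low and $T$ is high, $U$ factors modulo $\equiv$ through $T$, and hence through $\Tb$. With \eqref{eq:sigma}, this gives $U\equiv\sigma_Scd$ for some $c\colon Z\sto Q$ and some $d$. Write $c=c_1\cv c_2$ and put
\[
\tilde c=c_1\cv\langle c_2,c_1k\rangle\colon Z\sto Q\times N\times X .
\]
It relates $z$ to $(\gamma,k(z))$ exactly when $c$ relates $z$ to $\gamma$. As $Q\times N$ receives an arrow from $Q$, Lemma~\ref{lem:param} provides $V\equiv1_{Q\times N}\times T$. Then
\[
w\cv w\,\sigma_Scd\ \equiv\ \sigma_S\,\tilde c\,(1_{Q\times N}\times T)(1_Q\times\hat a)\,d\ \equiv\ \sigma_S\,\tilde c\,V(1_Q\times\hat a)\,d\ \equiv\ \sigma_Scd .
\]
The outer steps hold under every Mal'tsev $M$. Indeed, if $M(S)=\varnothing$, all four relations are empty. Otherwise, both sides of the first step restrict $M(cd)$ to those $z$ for which $k(z)$ lies in the domain of $M(\alpha)$. The left side of the last step restricts it to those $z$ for which $k(z)$ lies in the domain of $M(\beta)$, and this holds for all $z$.
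\end{proof}

Let $R^\infty$ be the union of the relations $\sem U$ over all $U\equiv R$.

\begin{lem}\label{lem:class}\leavevmode
\begin{enumerate}
\item[(i)] The relations $\sem U$ with $U\equiv R$ all have the same domain and range, and they form a directed family. In particular, $R^\infty$ is difunctional.
\item[(ii)] For each $x\in\sem{X_0}$ and each high $\A$-span $T$, the set $\{x\}R^\infty$ is a union of $T$-definable sets.
\item[(iii)] If $\sem{R'}\subseteq R^\infty$ has the same domain and range as $\sem R$, then $RR\cv R'\equiv R\equiv R'R\cv R$.
\item[(iv)] If $U$ is high and $\sem{U'}=\sem U$, then $U'$ is high.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The domain of $\sem b$ and the range of $\sem a$ are $T$-definable. By Lemma~\ref{lem:key}, a move $aTb\leftrightarrow a\Tb b$ with $T$ high therefore preserves domain and range. Suppose that $U_0,U,U'\equiv R$ and $\sem{U_0}\subseteq\sem U\cap\sem{U'}$. Then $UU_0\cv U'\equiv R$. Its value contains $\sem U$ because the ranges agree, and contains $\sem{U'}$ because the domains agree. Since $\sem{aTb}\subseteq\sem{a\Tb b}$, induction along a chain of moves gives a common upper bound for its two ends.

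(ii) Choose $cd\equiv R$, with middle object the vertex of $T$. We may assume that $x$ lies in the common domain, so that $(x,\nu)\in\sem c$ for some $\nu$ with $\{\nu\}d\neq\varnothing$. Let $U\equiv R$ satisfy $\sem U\supseteq\sem{cd}$. Then $\{\nu\}d$ is a nonempty subset of $\{x\}U$. Difunctionality gives $\{x\}U=\{\nu\}dU\cv U$, which is $T$-definable. By (i), such $U$ are cofinal.

(iii) By directedness and saturation, $\sem{R'}\subseteq\sem U$ for a single $U\equiv R$. Since $\sem U$ is difunctional and has the same range and domain as $\sem{R'}$, we get $\sem{UU\cv R'}=\sem U=\sem{R'U\cv U}$. These three spans are low, so Lemma~\ref{lem:low} applies.

(iv) If $R\equiv aUb$, then (iii) applies to $R'=aU'b$ and gives $R\equiv RR\cv aU'b$.
\end{proof}

\subsection{A model of filters}

\begin{prop}\label{prop:model}
There is a model $F_R$, which is affine if $\A=\C$, such that
\begin{enumerate}
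\item[(a)] $F_R(T)=F_R(\Tb)$ for every high $\A$-span $T$;
\item[(b)] if $R'$ is parallel to $R$ and $F_R(R')=F_R(R)$, then $RR\cv R'\equiv R\equiv R'R\cv R$.
\end{enumerate}
\end{prop}

For general $\A$ we adapt the familiar fact that the filter functor preserves weak pullbacks \cite{G2}.

\begin{proof}[Proof for general $\A$]
Call a subset of $\sem Z$ \emph{open} if, for every high $\A$-span $T$, it is a union of $T$-definable sets. The open sets form a topology and are closed under images and preimages along spans. Let $F(Z)$ be the set of filters of open subsets of $\sem Z$, including the improper one. Put $Fh(\fp)=\{\psi\mid h^{-1}(\psi)\in\fp\}$. For a span $U=f\cv g$, we claim that
\begin{equation}\label{eq:filters}
(\fp,\fq)\in F(U)\iff\varphi U\in\fq\text{ for all }\varphi\in\fp,\text{ and }U\psi\in\fp\text{ for all }\psi\in\fq .
\end{equation}
The forward direction follows from $f^{-1}(\varphi)\subseteq g^{-1}(\varphi U)$ and its mirror image. For the converse, let $\fr$ be generated by the sets $f^{-1}(\varphi)\cap g^{-1}(\psi)$ with $\varphi\in\fp$ and $\psi\in\fq$. Clearly $\fp\subseteq Ff(\fr)$. If $f^{-1}(\varphi')$ contains such a generator, then $\varphi'\supseteq\varphi\cap U\psi\in\fp$. So $Ff(\fr)=\fp$, and likewise $Fg(\fr)=\fq$.

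Consider a square $fp=gq$ that is either a pullback or the pushout of a high $\A$-span. Then $U=f\cv g$ and $pq\cv$ have the same images and preimages of open sets, by Lemma~\ref{lem:key} in the second case. Suppose that $Fp(\fp)=Fq(\fq)$. For $\varphi\in\fp$, the open set $p(\varphi)$ lies in this common filter, so $\varphi U=q^{-1}(p(\varphi))\in\fq$. By symmetry and \eqref{eq:filters}, $(\fp,\fq)\in F(U)$. So $F$ is a model satisfying (a).

For (b), let $\fn_z$ be the filter of open sets containing $z$; it is natural in $z$. If $(x,y)\in\sem{R'}$, then $(\fn_x,\fn_y)\in F(R')=F(R)$. Applying \eqref{eq:filters} to the whole sets shows that $x$ and $y$ lie in the domain and range of $\sem R$. The same argument works with $R$ and $R'$ exchanged, so the domains and ranges agree. Now choose $x_0$ with $(x_0,y)\in\sem R$. The set $\psi=\{x_0\}R^\infty$ is open by Lemma~\ref{lem:class}(ii), and it contains $y$. So $x\in R\psi$ by \eqref{eq:filters}, and difunctionality of $R^\infty$ gives $(x,y)\in R^\infty$. Lemma~\ref{lem:class}(iii) now yields (b).
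\end{proof}

\subsection{An affine model}

In this subsection $\A=\C$. Call a subset of $\sem Z$ \textbf{regular} if it is the image of an arrow of $\C$. Regular sets are closed under finite intersections, images and preimages, and regular relations are difunctional. The next proof uses standard arguments about abelian Mal'tsev algebras \cite{G1}.

\begin{lem}\label{lem:affine}
The sets $\sem Z$ carry affine structures for which every relation $\sem U$ is an affine subspace.
\end{lem}
\begin{proof}
A regular set $\Theta\subseteq\sem Z^3$ containing $(x,y,y)$, $(y,y,y)$ and $(y,y,z)$ also contains $(x,y,z)$. This is difunctionality of the relation $\{((x,y),(y,z))\mid(x,y,z)\in\Theta\}$. Suppose that $m$ is a Mal'tsev operation on $\sem Z$ with regular graph. Taking $\Theta=\varphi^3\cap m^{-1}(\varphi)$ shows that every regular $\varphi\subseteq\sem Z$ is closed under $m$. The same holds in a product of sorts carrying such operations, with the product operation. In particular the graph of $m$ is closed under $m$, so $m$ commutes with itself. It therefore suffices to find such an operation on each nonempty $\sem Z$.

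Suppose first that $1_Z$ is high. Let $p,q\colon Z^2\to Q$ be the pushout of the diagonal $\Delta$ with itself. Define $u\colon Q\to Z^3$ and $\mu\colon Q\to Z$ by
\[
u(p(x,y))=(x,y,y),\quad u(q(y,z))=(y,y,z),\quad\mu(p(x,y))=x,\quad\mu(q(y,z))=z .
\]
The relation $m=\sem{u\cv\mu}$ relates $(x,y,y)$ to $x$ and $(y,y,z)$ to $z$. It is total, by the first observation applied to its domain.

To see that $m$ is single-valued, let $r\colon Q\to Z^2$ consist of the first two components of $u$. In the diagram
\[
\xymatrix@C=36pt@R=18pt{
Z\ar[r]^\Delta\ar[d]_\Delta & Z^2\ar[r]^{\pi_1}\ar[d]^q & Z\ar[d]^\Delta\\
Z^2\ar[r]_p & Q\ar[r]_r & Z^2
}
\]
both rows compose to identities, so the right square is a pushout. The span $q\cv\pi_1$ is high, since $q$ is a split mono and so $\Delta qq\cv\pi_1=1_Z$. By Lemma~\ref{lem:key}, $\sem{q\cv\pi_1}$ and $\sem{r\Delta\cv}$ have the same domain. Hence $u(t)=(z,z,z)$ forces $t$ into the image of $q$, and then $t=q(z,z)$ and $\mu(t)=z$. Now suppose that $m$ relates some triple to both $z$ and $z'$. By difunctionality it relates $(z,z,z)$ to $z'$, so $z'=z$.

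For general $Z$ with $\sem Z\neq\varnothing$, the projection $\pi\colon Z\times X_0\to X_0$ satisfies $\sem{\pi\cv\pi}=\sem{1_{X_0}}$. By Lemma~\ref{lem:class}(iv), $\pi\cv\pi$ is high, and hence so is $1_{Z\times X_0}$. Thus $\sem{Z\times X_0}$ carries an operation as required. The kernel of the surjection $\sem{Z\times X_0}\to\sem Z$ is regular, so it is a congruence. The operation therefore descends to $\sem Z$, and its graph is regular.
\end{proof}

In particular, all arrows act by affine maps, and $T$-definable sets are affine subspaces.

\begin{lem}\label{lem:translate}
If $T$ is high, every translate of a $T$-definable set is $T$-definable.
\end{lem}
\begin{proof}
Let $Q$ be the vertex of $T$. Then $1_Q$ is high, and $\sem Q\ne\varnothing$ by Lemma~\ref{lem:class}(i). Let $\sem Z\neq\varnothing$, and consider the span
\[
Q\longleftarrow Z\times Q\xrightarrow{\ \Delta\times1\ }Z\times Z\times Q ,
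\]
with pushout $\iota\colon Q\to N$, $\kappa\colon Z\times Z\times Q\to N$. Its composite with the projection to $Q$ has the same value as $1_Q$, so it is high by Lemma~\ref{lem:class}(iv). Comparing ranges by Lemma~\ref{lem:key}, we find that $\kappa(z,z',c)$ lies in the image of $\iota$ only if $z=z'$. Since $\kappa$ is affine and $\kappa(z,z,c)=\iota(c)$, it follows that
\[
\kappa(z,z',c)=\iota(c)+\lambda(z'-z)
\]
for an injective homomorphism $\lambda$. The projection to $Q$ induces a retraction $N\to Q$, which recovers $c$ from $\kappa(z,z',c)$. So the fibre of $\kappa$ over $\iota(c)+\lambda(t)$ projects onto $\{(z,z')\mid z'-z=t\}$. Thus the graph of each translation is $T$-definable. The claim follows by closure under preimages, intersections and images.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model} for $\A=\C$]
For high $T$ and nonempty $\sem Z$, let $K^T_Z$ be the intersection of the direction groups of all nonempty $T$-definable subsets of $\sem Z$. By Lemma~\ref{lem:translate}, $z+K^T_Z$ is the intersection of the $T$-definable sets containing $z$. Each such set $\{\nu\}a$ equals $\{z\}a\cv a$ by difunctionality, so it is definable from $z$ alone. Saturation therefore gives the following.
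\begin{quote}
(S) If a set definable with finitely many parameters meets every $T$-definable set containing $z$, then it meets $z+K^T_Z$.
\end{quote}
For an arrow $h\colon Z\to Z'$ we have
\begin{equation}\label{eq:lift}
h(z+K^T_Z)=h(z)+K^T_{Z'} .
\end{equation}
The inclusion $\subseteq$ holds because preimages of $T$-definable sets are $T$-definable. Conversely, a point $z'$ on the right lies in $h(\varphi)$ for every $T$-definable $\varphi\ni z$, so (S) applies to $h^{-1}(z')$.

Let $K_Z$ be the sum of the groups $K^T_Z$ over all high $T$. Put $F(Z)=\sem Z/K_Z$, with $F(Z)=\varnothing$ if $\sem Z=\varnothing$. By \eqref{eq:lift}, the linear part of each $h$ with nonempty domain maps $K_Z$ \emph{onto} $K_{Z'}$. So $F$ is a functor to affine spaces. It is a model: if $p(x)$ and $q(y)$ have the same class, we can change $y$ within its class to make them equal. Note that $F(U)$ is the image of $\sem U$.

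For (a), let $T\colon X\sto Y$ be high and let $(x,y)\in\sem{\Tb}$. By Lemma~\ref{lem:key}, $\{x\}T$ meets every $T$-definable set containing $y$. By (S), it meets $y+K^T_Y$. So $F(T)=F(\Tb)$.

For (b), the image of any arrow is a union of classes, by \eqref{eq:lift}. So $F(R')=F(R)$ implies that $\sem{R'}$ and $\sem R$ have the same domain and range. Let $(x,y)\in\sem{R'}$. Some element of the apex of $R$ maps to the classes of $x$ and $y$. Changing it within its class, we obtain $(x,y')\in\sem R$ with $y\in y'+K_{Y_0}$. By Lemma~\ref{lem:class}(ii), $\{x\}R^\infty$ is invariant under every $K^T_{Y_0}$, so it contains $y$. Lemma~\ref{lem:class}(iii) completes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:word}}\label{app:end}

Let $F_R$ be given by Proposition~\ref{prop:model} for each span $R$. We first show that, for parallel $R$ and $R'$,
\begin{equation}\label{eq:sep}
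F_R(R)=F_R(R')\ \text{ and }\ F_{R'}(R)=F_{R'}(R')\quad\Longrightarrow\quad R\equiv R'.
\end{equation}
Property (b) for $R$ gives $R\equiv RR\cv R'$, and property (b) for $R'$ gives $R'\equiv R(R')\cv R'$. With Lemma~\ref{lem:maltsev}, we get
\[
R\equiv RR\cv R'\equiv RR\cv R(R')\cv R'\equiv R(R')\cv R'\equiv R'.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I_R$ consist of the spans that are not high for $R$. Suppose that $R\equiv aUb$ and $F_R(U')=F_R(U)$. A chain of moves from $R$ uses only high $\A$-spans, so (a) gives $F_R(R)=F_R(aUb)=F_R(aU'b)$. By (b), $U'$ is high. Hence $I_R$ is a well-defined ideal of $\Rel_{F_R}(\C)$.

For an $\A$-span $T$, either $T$ is high and $F_R(T)=F_R(\Tb)$, or both $T$ and $\Tb$ lie in $I_R$. By Proposition~\ref{prop:quot}, the quotient functor to $\Rel_{F_R}(\C)/I_R$ descends to $\PO(\C,\A)$. Since $R\notin I_R$, it identifies $R$ with $R'$ only if $F_R(R)=F_R(R')$. Faithfulness now follows from \eqref{eq:sep}.
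\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:word}]
Consider a chain of moves $R=U_0,U_1,\dots,U_m$. By induction, $R=_{L_n(R)}U_n$ for each $n$: if this holds for $n$, then the $\A$-span used in the next move belongs to $L_{n+1}(R)$ by definition. Hence $R\equiv R'$ implies $R=_{L(R)}R'$, and by symmetry $R=_{L(R')}R'$. The same induction shows that every $\A$-span high for $R$ lies in $L(R)$.

Conversely, we show by induction that every member of $L_n(R)$ is high for $R$. If this holds for $n$, then $F_R$ is an $L_n(R)$-model by (a). So for $T\in L_{n+1}(R)$, the relation $F_R(R)$ equals some $F_R(aTb)$ or $F_R(a\Tb b)$, and $T$ is high by (b). Thus $F_R$ is an $L(R)$-model, and likewise $F_{R'}$ is an $L(R')$-model. The two conditions of the theorem therefore imply $R\equiv R'$, by \eqref{eq:sep}.

If $\A=\C$, the models $F_R$ are affine, so the argument is unchanged when only affine models are allowed.
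\end{proof}

\end{document}
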